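\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}
\usepackage{esint}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}
\title[The insulated conductivity problem with many inclusions]{Optimal gradient estimates for the insulated conductivity problem with many random convex inclusions}
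\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a conductor in $\bR^n$, $n\ge3$, which contains a large number $N$ of insulating copies of a smooth, positively curved convex body. The copies are placed at random, at a fixed positive density, with no lower bound on their distances. Optimal gradient estimates were previously available for a fixed number of inclusions. For the hard-particle Gibbs distribution in the absence of a phase transition, we prove that the maximum of the gradient is $N^{(1-\alpha_*)/2+o(1)}$, where $\alpha_*$ is the smallest of the exponents attached to the possible contacts of two copies. We determine the exact order and the limit distribution of the maximum. We also show that the gradient is uniformly bounded in $L^p$ for $p<(n+3)/(1-\alpha_*)$, and that this threshold is optimal. The exponents depend on the shape and not on the density, and the ball is the unique shape with the slowest growth.
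\end{abstract}
\maketitle

\section{Introduction and main results}

We start with the geometry. Let $n\ge3$, let $\Omega\subset\bR^n$ be a bounded $C^2$ domain, and let $D$ be an open convex set with $0\in D\subset B_1$, whose boundary is smooth and has positive principal curvatures. An \emph{inclusion} is a pair $(a,O)\in\bR^n\times SO(n)$. It has center $a$ and occupies the set $a+O\overline D$. A \emph{packing} $\omega$ is a collection of inclusions with disjoint interiors, and $G=G(\omega)$ is the complement of their union. The sample is $\Omega_L:=L\Omega$, $L\ge1$. A packing is \emph{admissible} if all its centers satisfy $\dist(a,\bR^n\setminus\Omega_L)>2$. For $\varphi\in C^2(\partial\Omega)$, the voltage potential solves
\begin{equation}\label{main}
\left\{
\begin{aligned}
-\Delta u&=0&&\mbox{in }\Omega_L\cap G,\\
\partial_\nu u&=0&&\mbox{on }\partial G,\\
u(x)&=L\varphi(x/L)&&\mbox{on }\partial\Omega_L.
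\end{aligned}
\right.
\end{equation}
A rescaling which leaves $\nabla u$ unchanged turns \eqref{main} into a problem in the fixed domain $\Omega$ with inclusions of size $1/L$. We want to know how large the electric field $|\nabla u|$ is when the number of inclusions is of order $L^n$.

Questions of this kind go back to the statistical study of damage in fiber composites by Babu\v{s}ka, Andersson, Smith, and Levin \cite{BASL}. For inclusions of finite positive conductivity, Li and Vogelius \cite{LV} bounded the gradient independently of the distance $\varepsilon$ between inclusions, and Li and Nirenberg \cite{LN} did the same for systems. No such bound holds for insulators. For two disks the gradient grows like $\varepsilon^{-1/2}$ \cite{AKL}, and Bao, Li, and Yin \cite{BLY} showed that this is an upper bound in every dimension. For $n\ge3$, after work of Yun \cite{Yun}, Li and Yang \cite{LY}, and Weinkove \cite{We}, the optimal rate for two balls was found by Dong, Li, and Yang \cite{DLY}.

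The same authors discovered in \cite{DLY2} that the rate depends on the geometry of the contact. Suppose that the gap has width $\varepsilon+Q(x')+O(|x'|^3)$, where $Q$ is a positive definite quadratic form on $\bR^{n-1}$. Let $\lambda$ be the first nonzero eigenvalue of
\begin{equation}\label{eigen}
-\dv_{\bS^{n-2}}(Q\nabla_{\bS^{n-2}}Y)=\lambda QY\quad\mbox{on }\bS^{n-2},
\end{equation}
and let $\alpha\in(0,1)$ solve $\alpha(\alpha+n-1)=\lambda$. Then
\begin{equation}\label{two}
|\nabla u(x)|\le C(\varepsilon+|x'|^2)^{\frac{\alpha-1}2}
\end{equation}
in the gap. This was proved in \cite{DLY} for isotropic $Q$, in \cite{DLY2} for general $Q$ with an arbitrarily small loss in the exponent, and by Li and Zhao \cite{LZ} without loss. Further developments are surveyed in \cite{Kang,DY}.

In all these results the number of inclusions is fixed. For many inclusions, homogenization theory describes averages of the field; see \cite{JKO}, which includes Zhikov's treatment of densely packed balls. Lipton \cite{Lip} bounded the volume of the set where the field is large. Large-scale $L^p$ estimates for $\nabla u$ are known under quantitative mixing conditions, for uniformly elliptic media \cite{AD,GO,JO}, and a quantitative theory for separated holes is developed in \cite{BCCV}. The maximum of the field has been studied heuristically and numerically, for instance in \cite{DBL,KSM}. To our knowledge, its order of magnitude for \eqref{main} was not known, even for balls.

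We place the inclusions uniformly at random, subject only to not overlapping. Fix an activity $z>0$, and consider the Poisson process on $\bR^n\times SO(n)$ with intensity $z\,da\,dO$, where $dO$ is the Haar probability measure. Let $\bP_L$ be the law of its restriction to $\Omega_L\times SO(n)$, conditioned on being an admissible packing. We write $\bE_L$ for the expectation.

A probability measure on packings is \emph{Gibbsian in} $V_0$ if the following holds for every bounded Borel set $V\subset V_0$: given the inclusions centered outside $V$, those centered in $V$ form the Poisson process conditioned on the whole collection being a packing. A \emph{Gibbs measure} is one which is Gibbsian in $\bR^n$; see \cite{Der}. We assume that there is no phase transition at $z$, in the following sense:
\begin{equation}\label{U}
\mbox{there is exactly one translation invariant Gibbs measure }\mu.\tag{U}
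\end{equation}
By a theorem of Michelen and Perkins \cite{MP}, the Gibbs measure is unique, so that \eqref{U} holds, whenever
\[
z\int_{SO(n)}|D-OD|\,dO<e.
\]
Our proofs use neither a small parameter nor a rate of mixing.

The possible contacts are indexed by $\Gamma:=\bS^{n-1}\times SO(n)^2$, which we equip with the product $d\gamma$ of the invariant probability measures. For $\gamma=(\theta,O_1,O_2)$ and $\varepsilon\ge0$, let $\pi(\gamma,\varepsilon)$ be the pair of inclusions with orientations $O_1,O_2$ whose boundaries pass through $-\varepsilon\theta/2$ and $\varepsilon\theta/2$, with outer normals $\theta$ and $-\theta$ there. Its form $Q_\gamma$ is the mean of the two second fundamental forms. Let $\lambda(\gamma)$ and $\alpha(\gamma)$ be given by \eqref{eigen}. They are continuous on $\Gamma$. We set
\[
m(\gamma):=\frac2{1-\alpha(\gamma)},\qquad\alpha_*:=\min_\Gamma\alpha(\gamma),\qquad m:=\frac2{1-\alpha_*},\qquad p_*:=\frac{n+3}{1-\alpha_*},
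\]
and define $T_L\ge1$ by
\begin{equation}\label{TL}
L^n\int_\Gamma T_L^{-m(\gamma)}\,d\gamma=1.
\end{equation}
Then $T_L=L^{n/m+o(1)}$, and $T_L=L^{n/m}$ for balls. If $m(\gamma)$ is smooth near its minima and these form a nondegenerate critical manifold of codimension $k$, Laplace's method shows that $T_L$ is of order $L^{n/m}(\log L)^{-k/(2m)}$.

The first theorem gives the upper bounds.

\begin{theorem}\label{upper}
Let $n\ge3$ and assume \eqref{U}. There is a constant $C$, depending only on $D$, $z$, $\Omega$, and $\varphi$, such that the solution of \eqref{main} satisfies
\begin{equation}\label{tail}
\bP_L\big(\|\nabla u\|_{L^\infty(\Omega_L\cap G)}>tT_L\big)\le Ct^{-m}\quad\mbox{for all }t,L\ge1.
\end{equation}
Moreover, for $1\le p<p_*$,
\begin{equation}\label{Lp}
\sup_{L\ge1}\ \bE_L\Big[L^{-n}\int_{\Omega_L\cap G}|\nabla u|^p\Big]<\infty.
\end{equation}
\end{theorem}

The second theorem shows that $T_L$, $m$, and $p_*$ cannot be improved, and it identifies the limit distribution. Let $u_0$ be the harmonic function in $\Omega$ with boundary value $\varphi$.

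\begin{theorem}\label{optimal}
Let $n\ge3$ and assume \eqref{U}. There are numbers $b_L$, independent of $\Omega$ and $\varphi$, with $T_L/C\le b_L\le CT_L$, such that for every positive $H\in C(\overline\Omega)$,
\begin{equation}\label{law}
\lim_{L\to\infty}\bP_L\big(|\nabla u(x)|\le b_LH(x/L)\ \mbox{ for all }x\in\Omega_L\cap G\big)
=\exp\Big(-\int_\Omega\frac{|\nabla u_0|^m}{H^m}\Big).
\end{equation}
If $\varphi$ is not constant and $p>p_*$, then $L^{-n}\int_{\Omega_L\cap G}|\nabla u|^p\to\infty$ in probability.
\end{theorem}

As a consequence, we can compare different shapes.

\begin{corollary}\label{shape}
Assume \eqref{U}, let $\varphi$ be nonconstant, and let $N$ be the number of inclusions. Then
\[
\frac{\log\|\nabla u\|_{L^\infty(\Omega_L\cap G)}}{\log N}\to\frac{1-\alpha_*}2\quad\mbox{in probability}.
\]
We have $\alpha_*\le\big[-(n-1)+\sqrt{(n-1)^2+4(n-2)}\,\big]/2$, with equality if and only if $D$ is a ball.
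\end{corollary}

For balls in $\bR^3$, the field is therefore of order $N^{1-1/\sqrt2}$, with $m=2+\sqrt2$ and $p_*=6+3\sqrt2$. For any other shape it is larger by a power of $N$.

\begin{remark}
Suppose that the material fails when the field exceeds a given level. Then \eqref{law} is the formula for the survival probability which Weibull \cite{Wei} proposed on the basis of a weakest-link hypothesis. Here it is derived from the equation, and the Weibull modulus $m$ is computed from the shape of one inclusion. We do not treat the endpoint $p=p_*$, or activities at which \eqref{U} fails.
\end{remark}

We outline the proofs. By \eqref{two}, a gap $\varepsilon$ of type $\gamma$ amplifies the surrounding field by $\varepsilon^{-1/m(\gamma)}$, and \eqref{TL} says that about one gap in the sample amplifies it by $T_L$. Three difficulties have to be overcome.

First, the surrounding field depends on all the inclusions, and we need its moments of order larger than $m>2$. These are beyond the energy estimate. We use two familiar facts from quantitative homogenization (see \cite{GO,JO}): the energy in a ball is insensitive to changes of the medium in that ball, and it is controlled by spatial averages of the gradient. The first fact lets us separate the energy in a large ball from the homogenization error in the same ball by conditioning. The purely qualitative assumption \eqref{U} makes the error small, and it can then be absorbed.

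Second, the exponent varies from one contact to another, and the eigenvalue in \eqref{eigen} may be multiple or nearly so. We prove that the peak of the field nevertheless scales like $\varepsilon^{-1/m(\gamma)}$, uniformly in $\gamma$.

Third, we must show that the random field excites the most singular mode of the worst contact. No symmetry is available for this. We use a Runge approximation argument and a configuration of three inclusions.

Section 2 contains estimates for a fixed packing. We prove Theorem \ref{upper} in Section 3, and Theorem \ref{optimal} and Corollary \ref{shape} in Section 4.

\section{Estimates for a fixed packing}

Inclusions are allowed to touch in this section. Given a packing and an open set $\cO$, we call $v$ a \emph{solution in} $\cO$ if $v\in H^1(G\cap\cO')$ for all $\cO'\Subset\cO$, and $\int_G\nabla v\cdot\nabla\zeta=0$ for all $\zeta\in H^1(G)$ vanishing outside a compact subset of $\cO$.

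Consider the pair $\pi(\gamma,\varepsilon)$ in coordinates $x=(x',x_n)$ with $\theta=e_n$. Near the origin the two boundaries are the graphs $x_n=\pm\varepsilon/2+f_\pm(x')$. With $Q=Q_\gamma$, we write
\begin{gather*}
h:=\varepsilon+f_+-f_-=\varepsilon+Q(x')+O(|x'|^3),\qquad\rho:=(\varepsilon+|x'|^2)^{1/2},\\
t:=(x_n+\varepsilon/2-f_-)/h,\qquad\cN_r=\cN_r(\gamma,\varepsilon):=\{|x'|<r,\ 0<t<1\}.
\end{gather*}
Solutions in $\cN_r$ are defined with test functions vanishing near $|x'|=r$. As in \cite{DLY}, we use the vertical average $\bar v(x'):=\int_0^1v\,dt$. It satisfies
\begin{equation}\label{average}
\nabla\bar v=\int_0^1\big(\nabla_{x'}v+O(|x'|)\partial_nv\big)\,dt.
\end{equation}

Fix a small $r_0=r_0(D)>0$, and call a pair \emph{close} if $\varepsilon\le r_0^2$. Since $D$ is a union of balls of a fixed radius, no third inclusion of a packing meets the region $\cN_{4r_0}$ of a close pair. We may assume that this region has diameter less than $1/4$.

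The next estimate is essentially \eqref{two}, and is thus due to \cite{DLY,DLY2,LZ}. We need it uniformly in $\gamma$ and also for $\varepsilon=0$. We give a short proof by a differential inequality in the spirit of Piccinini and Spagnolo \cite{PS}.

\begin{proposition}\label{neck}
Let $0<R\le r_0$, $0\le\varepsilon\le R^2$, and $\alpha=\alpha(\gamma)$. Let $v$ be a solution in $\cN_{2R}$ with $\int_{\cN_{2R}}|\nabla v|^2\le R^{2\alpha+n-1}$. Then for $x\in\cN_R$ and $\rho=\rho(x)$,
\begin{equation}\label{neckbound}
|\nabla v(x)|+\rho^{1/2}[\nabla v]_{C^{1/2}(\cN_{2R}\cap\{|y'-x'|<\rho/4\})}\le C\rho^{\alpha-1},
\end{equation}
where $C$ depends only on $D$.
\end{proposition}

\begin{proof}
Let $I(r):=\int_{\cN_r}|\nabla v|^2$. After a dilation by $1/\rho$, the part $|y'-x'|<\rho/2$ of the narrow region becomes $\{\rho F_-(X')<X_n<\rho F_+(X')\}$, where $F_\pm$ are uniformly smooth and $F_+-F_-\ge1/C$. As the last coordinate take $(X_n-\rho F_-)/(F_+-F_-)\in(0,\rho)$. As the others take the functions which are constant along its gradient lines and equal $X'$ on the lower face. The equation now has uniformly smooth and elliptic coefficients, with no mixed terms between the last variable and the others. Repeated even reflection, as in \cite{BLY}, gives an equation with Lipschitz coefficients in a cylinder of unit height. By the Schauder estimate, the left-hand side of \eqref{neckbound} is at most $C\rho^{-(n+1)/2}I(2\min\{\rho,R\})^{1/2}$. Hence it is enough to prove
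\begin{equation}\label{monotone}
I(r)\le C(r/r')^{2\alpha+n-1}I(r')\quad\mbox{for }\sqrt\varepsilon\le r\le r'\le2R.
\end{equation}

Let $\Sigma_r$ be the lateral boundary of $\cN_r$, let $\kappa:=\varepsilon r^{-2}+r$, and put
\[
E_1:=\int_{\Sigma_r}\big(|\nabla v|^2-|\partial_rv|^2\big),\qquad E_2:=\int_{\Sigma_r}|\partial_rv|^2.
\]
Then $I'=E_1+E_2$. On $\Sigma_r$, with $x'=r\sigma$, write $v=c+g(\sigma)+w(\sigma,t)$, where $c+g=\bar v$ and $\int_{\bS^{n-2}}Qg=0$. Since $h=(1+O(\kappa))r^2Q(\sigma)$, \eqref{average} and the Poincar\'e inequality in $t$ give
\[
\lambda\int Qg^2\le\int Q|\nabla g|^2\le(1+C\kappa)r^{2-n}E_1,\qquad\int_{\Sigma_r}w^2\le Cr^4E_1.
\]
Consequently,
\begin{equation}\label{first}
I(r)=\int_{\Sigma_r}(v-c)\partial_rv\le(1+C\kappa)\,r\,(E_1E_2/\lambda)^{1/2}.
\end{equation}

Next, $v$ minimizes the Dirichlet integral in $\cN_r$ for its own lateral values. We compare it with $c+(|x'|/r)^\alpha g(\sigma)+\chi(|x'|)w(\sigma,t)$, where $\chi$ vanishes on $[0,r-r^2]$ and increases linearly to $\chi(r)=1$. The energy of the last term is at most $Cr^2E_1$. As $2\alpha+n-3\ge2\alpha_*>0$, the energy of the middle term is at most
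\[
\frac{(1+C\kappa)r^{n-1}}{2\alpha+n-1}\int Q(\alpha^2g^2+|\nabla g|^2)\le(1+C\kappa)\frac\alpha\lambda\,rE_1.
\]
Here we used $\lambda+\alpha^2=\alpha(2\alpha+n-1)$.

Set $I_*:=I(r)/(r(1+C\sqrt\kappa))$. For large $C$, the comparison gives $E_1\ge(\lambda/\alpha)I_*$, and \eqref{first} gives $E_1E_2\ge\lambda I_*^2$. Since $\lambda/\alpha>\sqrt\lambda$,
\[
I'\ge E_1+\lambda I_*^2/E_1\ge(\lambda/\alpha+\alpha)I_*\ge(2\alpha+n-1-C\sqrt\kappa)\,I/r.
\]
The integral of $\sqrt\kappa/r$ over $(\sqrt\varepsilon,2R)$ is bounded, so \eqref{monotone} follows.
\end{proof}

Extend $\varphi$ to a function in $C^2_c(\bR^n)$, and extend the solution $u$ of \eqref{main} by $L\varphi(x/L)$ outside $\Omega_L$. Put
\[
J=J_\omega:=1_G\nabla u,\qquad M_r(x):=\Big(\fint_{B_r(x)}|J|^2\Big)^{1/2}.
\]
The energy estimate reads $\int|J|^2\le CL^n$. By Proposition \ref{neck}, in the region $\cN_{r_0}$ of a close pair $x_0+\pi(\gamma,\varepsilon)$,
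\begin{equation}\label{in}
|\nabla u|\le CM_1(x_0)\rho^{\alpha(\gamma)-1}.
\end{equation}
If $x\in\Omega_L\cap G$ lies in none of these regions, then a ball of fixed radius around $x$ meets at most one inclusion. Standard elliptic estimates give
\begin{equation}\label{out}
|\nabla u(x)|\le C(1+M_1(x)).
\end{equation}

The next lemma will replace the extension theorem that is used for separated holes.

\begin{lemma}\label{poincare}
For every packing, $|G\cap B_2|\ge1/C$. For every $R\ge2$,
\[
\inf_{c\in\bR}\|v-c\|_{L^2(G\cap B_R)}\le C(D,R)\|\nabla v\|_{L^2(G\cap B_{R+3})}.
\]
\end{lemma}

\begin{proof}
An integration by parts along rays gives $\int\psi^2\,dx'\le C\int|x'|^2|\nabla\psi|^2\,dx'$ for functions of bounded support, with no condition at the origin. We apply this for each fixed $t$ to $v$ times a cutoff function. Since $dx=h\,dx'dt$, we get for any close pair
\begin{equation}\label{hardyneck}
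\int_{\cN_{r_0}}\rho^{-2}v^2\le C\int_{\cN_{2r_0}}|\nabla v|^2+C\int_{\cN_{2r_0}\setminus\cN_{r_0}}v^2.
\end{equation}

Suppose that the inequality of the lemma fails. Then there are $\omega_k$ and $v_k$ for which its left-hand side is $1$ and the norm on the right tends to $0$. Along a subsequence, the inclusions near $B_{R+3}$ converge to those of a packing $\omega$.

Any two points of $G(\omega)\cap B_{R+1/2}$ can be joined in $G(\omega)\cap B_{R+3}$. Indeed, we follow a segment in general position, and we pass around each inclusion that it meets along a path close to the boundary of that inclusion. Because $n\ge3$, this path can avoid the finitely many contact points.

So after subtracting constants, $v_k\to0$ in $L^2_{\rm loc}(G(\omega)\cap B_{R+1/2})$. Away from the contact points of $\omega$ the boundaries converge smoothly, and the convergence holds up to them. Near the contact points we use \eqref{hardyneck}. Thus $\|v_k\|_{L^2(G(\omega_k)\cap B_R)}\to0$, a contradiction. The volume bound follows from the same compactness, because $G\cap B_2$ is never empty.
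\end{proof}

Let $\eta$ be a radial mollifier which is positive in $B_1$ and zero outside, and let $\eta_r:=r^{-n}\eta(\cdot/r)$. For $v$ defined on $G$, the function
\[
\cE v:=\frac{\eta_3*(1_Gv)}{\eta_3*1_G}
\]
is smooth in $\bR^n$. The operator $\cE$ preserves constants. So Lemma \ref{poincare} with $R=4$, applied around each point and integrated, gives for every measurable $V$
\begin{equation}\label{ext}
\|\nabla\cE v\|_{L^2(V)}+\|v-\cE v\|_{L^2(G\cap V)}\le C\|\nabla v\|_{L^2(G\cap(V+B_8))}.
\end{equation}
If $\nabla v\in L^2(G)$, Hardy's inequality for $\cE v$ yields a constant $c$, which is zero when $v$ has bounded support, such that
\begin{equation}\label{hardy}
\int_G\frac{(v-c)^2}{(1+|x|)^2}\le C\int_G|\nabla v|^2.
\end{equation}

\begin{lemma}\label{stable}
Suppose that two admissible packings $\omega$ and $\omega'$ differ only by inclusions centered in a set $Z$. Then
\[
\|J_{\omega'}-J_\omega\|_{L^2(\bR^n)}\le C\|J_\omega\|_{L^2(Z+B_{10})},
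\]
where $C$ depends only on $D$.
\end{lemma}

\begin{proof}
Primes refer to $\omega'$. Let $Z_0$ be the set of centers of the inclusions which belong to just one of the packings, and let $\chi:=\min\{1,(2-\dist(\cdot,Z_0))_+\}$. Then $\chi=1$ on these inclusions and $\chi=0$ outside $\Omega_L$. Set
\[
\hat u:=(1-\chi)u+\chi\cE u,\qquad\psi:=u'-\hat u,\qquad\hat\psi:=(1-\chi)\psi+\chi\cE'\psi.
\]
The functions $\psi$ and $\hat\psi$ are test functions for $u'$ and $u$, respectively. Therefore
\[
\int_{G'}|\nabla\psi|^2=-\int_{G'}\nabla\hat u\cdot\nabla\psi+\int_G\nabla u\cdot\nabla\hat\psi.
\]
The integrands on the right cancel where $\chi=0$. By \eqref{ext}, the rest is at most $C\|J_\omega\|_{L^2(Z+B_{10})}\|\nabla\psi\|_{L^2(G')}$. This bounds $\nabla\psi$, and \eqref{ext} bounds $1_{G'}\nabla\hat u-J_\omega$.
\end{proof}

\section{Proof of Theorem \ref{upper}}

From now on \eqref{U} is in force. The main step is to show that the field, averaged at the scale of one inclusion, has all moments.

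\begin{proposition}\label{moments}
For $2\le p<\infty$ and $r\ge1$, there is a constant $C$ independent of $L$ such that
\[
\bE_L\int_{\bR^n}M_r^p\le CL^n.
\]
\end{proposition}

Its proof rests on three lemmas. We write $\langle\cdot\rangle$ for the expectation under $\mu$. By \eqref{U}, $\mu$ is invariant under rotations. It is also extremal among translation invariant Gibbs measures, and hence ergodic. We denote by $\omega-x$ a translate of $\omega$, and by $\omega\setminus V$ the packing obtained by deleting the inclusions centered in $V$. A function of $\omega$ is \emph{local}, of range $r$, if it depends only on the inclusions centered in $B_r$.

The Poisson process has no center in $V$ with probability $e^{-z|V|}$. This gives two facts, valid under $\bP_L$ and under any measure which is Gibbsian in $V$:
\begin{itemize}
\item[(G1)] The law of the inclusions centered in $V$ has density at most $e^{z|V|}$ with respect to the Poisson law.
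\item[(G2)] The law of $\omega\setminus V$ has density at most $e^{z|V|}$ with respect to the law of $\omega$.
\end{itemize}
In particular, almost surely no two inclusions touch.

\begin{lemma}\label{lln}
Given $r,\delta>0$, the following holds for all large $R$. If $\nu$ is Gibbsian in $B_{2R}$, and $F$ has range $r$ and $|F|\le1$, then
\[
\int\Big|\fint_{B_R}F(\omega-x)\,dx-\langle F\rangle\Big|\,d\nu(\omega)\le\delta.
\]
\end{lemma}

\begin{proof}
First fix $F$, and take such measures $\nu_k$ with $R_k\to\infty$. Let $\bar\nu_k$ be the law of $\omega-x$, where $\omega$ has law $\nu_k$ and $x$ is uniform in $B_{R_k}$. By (G1), every subsequence of $\bar\nu_k$ has a further subsequence which converges on all bounded local functions. The limit is a translation invariant Gibbs measure, so it is $\mu$. For any $s>0$, the quantity to be estimated is at most
\[
\int\Big|\fint_{B_s}F(\omega-x)\,dx-\langle F\rangle\Big|\,d\bar\nu_k+Cs/R_k.
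\]
By the ergodic theorem, this tends to zero as $k\to\infty$ and then $s\to\infty$.

To obtain uniformity in $F$, let $\hat F$ be the conditional expectation of $F$ given $\omega\setminus B_r$. It has range $r+2$. The variables $(F-\hat F)(\omega-x)$, $x\in B_R$, have mean zero and are uncorrelated at distances larger than $2r+2$. So their average is $O(R^{-n/2})$ in $L^2(\nu)$. The map $F\mapsto\hat F$ is an integral operator with bounded kernel with respect to the Poisson laws, and hence it is compact in $L^2$. By (G1), it thus suffices to treat finitely many functions $\hat F$, which we have done.
\end{proof}

Let $F_L(\omega,y)$ be uniformly bounded, of a common range in $\omega$, and equicontinuous in $y\in\overline\Omega$. Averaging over balls of a large fixed radius, we obtain from the lemma
\begin{equation}\label{LLN}
\bE_L\Big|\int_\Omega\big(F_L(\omega-Ly,y)-\langle F_L(\cdot,y)\rangle\big)\,dy\Big|\to0\quad\mbox{as }L\to\infty.
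\end{equation}

We next recall the stationary field of homogenization theory \cite{JKO}. Consider finite sums $\phi$ of functions $\int\chi(x-y)F(\omega-y)\,dy$, with $\chi\in C_c^\infty$ and $F$ bounded and local. They are stationary, and they are bounded together with their gradients. For $\xi\in\bR^n$, let $q_\xi(0,\omega)$ be the element of least norm in the $L^2(\mu)$-closure of the set of all $1_G(0)(\xi+\nabla\phi(0))$. Put $q_\xi(x,\omega):=q_\xi(0,\omega-x)$. This field is linear in $\xi$. For each $\delta>0$ we fix an approximation, also linear in $\xi$, with
\[
q^\delta_\xi=1_G(\xi+\nabla\phi^\delta_\xi),\qquad\langle|q^\delta_\xi-q_\xi|^2\rangle\le\delta^2|\xi|^2.
\]

Minimality gives $\langle q_\xi\cdot\nabla\phi\rangle=0$ for all $\phi$, so that $\dv q_\xi=0$ in $\bR^n$ almost surely. By Lemma \ref{poincare}, $q_\xi=1_G\nabla v$ for some $v$. Since $\partial G$ is almost surely smooth, $v$ is a solution in $\bR^n$. By rotation invariance,
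\[
\langle q_\xi\rangle=\bar a\xi,\qquad\langle|q_\xi|^2\rangle=\bar a|\xi|^2
\]
for a scalar $\bar a$. We have $\bar a>0$. Indeed, $\cE(\xi\cdot x+\phi)-\xi\cdot x$ is bounded, so the averages of $\nabla\cE(\xi\cdot x+\phi)$ over large balls tend to $\xi$. Then \eqref{ext} gives $|\xi|^2\le C\langle1_G|\xi+\nabla\phi|^2\rangle$.

For $r\ge10$, let $\Theta_r(\omega)$ be the least constant such that
\[
\Big|\int\eta_r\,(\bar a\nabla\cE v-1_G\nabla v)\Big|\le\Theta_r(\omega)\Big(\fint_{B_{2r}}1_G|\nabla v|^2\Big)^{1/2}
\]
for all solutions $v$ in $B_{2r}$. It has range $2r+1$, and $\Theta_r\le C$ by \eqref{ext}.

\begin{lemma}\label{theta}
We have $\langle\Theta_r^2\rangle\to0$ as $r\to\infty$.
\end{lemma}

\begin{proof}
We use the classical method of oscillating test functions. Normalize $v$ so that the mean of $1_G|\nabla v|^2$ over $B_{2r}$ is $1$ and the mean of $\cE v$ over $B_r$ is $0$. By \eqref{ext}, the functions $r^{-1}\cE v(r\,\cdot)$ lie in a fixed compact subset of $L^2(B_1)$. Let $|\xi|=1$. By the ergodic theorem, $q_\xi(r\,\cdot)\rightharpoonup\bar a\xi$ in $L^2(B_1)$ almost surely. Testing $q_\xi$ with $\eta_rv$ and using \eqref{ext}, we find, uniformly in $v$,
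\[
\int_G\eta_rq_\xi\cdot\nabla v=-\int\cE v\,q_\xi\cdot\nabla\eta_r+o(1)=\bar a\xi\cdot\int\eta_r\nabla\cE v+o(1).
\]
Testing the equation for $v$ with $\eta_r\phi^\delta_\xi$ gives
\[
\int_G\eta_rq^\delta_\xi\cdot\nabla v=\xi\cdot\int_G\eta_r\nabla v+o(1).
\]
By the ergodic theorem, the two left-hand sides differ by at most $C\delta+o(1)$. Hence $\Theta_r\to0$ almost surely, and the lemma follows by dominated convergence.
\end{proof}

Let $d(x):=\dist(x,\bR^n\setminus\Omega_L)$ and $\chi_L:=\min\{1,d\}$. Define
\[
\tilde u:=(1-\chi_L)u+\chi_L\cE u\in H^1(\bR^n),\qquad\cD:=\bar a\nabla\tilde u-J.
\]
The function $\tilde u$ equals $u$ outside $\Omega_L$, and \eqref{ext} holds with $\tilde u$ in place of $\cE u$. For $10\le r\le R/10$ and $R\le L$, put
\[
\Xi(x)^2:=\frac rR+\fint_{B_R(x)}1_{\{d(y)>2r\}}\Theta_r(\omega-y)^2\,dy.
\]
Then $\Xi\le C$. Given $\delta>0$, we can choose $r$ and $R$ so that
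\begin{equation}\label{small}
\bE_L\big[\,\Xi(x)^2\ \big|\ \omega\setminus B_{2R}(x)\big]\le\delta\quad\mbox{for all }x\in\bR^n,\ L\ge R.
\end{equation}
To see this, first make $\langle\Theta_r^2\rangle$ small by Lemma \ref{theta}. The conditional law in \eqref{small} is Gibbsian in $B_{2R}(x)\cap\{d>2\}$. So Lemma \ref{lln} gives a radius $R_1$ such that the average of $\Theta_r^2$ over $B_{R_1}(y)$ has small conditional expectation whenever $B_{2R_1}(y)$ lies in that set. The points within distance $2R_1+2$ of $\partial\Omega_L$ fill a fraction $O(R_1/R)$ of $B_{2R}(x)$. It remains to take $R$ large.

For a vector field $f$ on $\overline{\Omega_L}$, let $f^*(x):=\sup|f|+R^{1/2}[f]_{C^{1/2}}$, where both terms are taken over $B_{2R}(x)\cap\Omega_L$. We set $f^*(x)=0$ if this set is empty.

\begin{lemma}\label{flux}
With $C$ independent of $r$, $R$, and $L$,
\[
\Big|\int_{\Omega_L}\cD\cdot f\Big|\le C\int_{\bR^n}\Xi\,M_{2R}\,f^*.
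\]
\end{lemma}

\begin{proof}
Extend $f$ by zero, and write
\[
\int\cD\cdot f=\int\fint_{B_R(x)}\big[(\eta_r*\cD)\cdot f+\cD\cdot(f-\eta_r*f)\big]\,dy\,dx.
\]
Where $d(y)>2r$, we have $|\eta_r*\cD|\le\Theta_r(\omega-y)M_{2r}(y)$ and $|f-\eta_r*f|\le(r/R)^{1/2}f^*(x)$. The points within distance $2r$ of $\partial\Omega_L$ fill a fraction $O(r/R)$ of $B_R(x)$, and there $|\eta_r*\cD|\le CM_{2r}(y)$ and $|f-\eta_r*f|\le2f^*(x)$. At all other points the integrand vanishes. The quadratic means of $\cD$ and $M_{2r}$ over $B_R(x)$ are at most $CM_{2R}(x)$, so the Cauchy--Schwarz inequality completes the proof.
\end{proof}

Let $U_L(x):=Lu_0(x/L)$ in $\Omega_L$ and $U_L:=u$ outside. Since $u_0\in C^{1,1/2}(\overline\Omega)$, we have $|\nabla U_L|\le C$.

\begin{proof}[Proof of Proposition \ref{moments}]
We write $\|\cdot\|_p$ for the norm of $L^p(\bR^n)$. A covering argument gives $\|M_{3s}\|_p\le C\|M_s\|_p$ for every $s$. Thus it suffices to prove the proposition for one radius $R$, to be chosen below. By the energy estimate, $\|M_R\|_p\le CL^{n/2}$, so we may assume that $L/R$ is large. The constants below do not depend on $r$ or $R$. Let $W:=\tilde u-U_L\in H^1_0(\Omega_L)$ and $W_R:=\eta_R*W$.

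\textbf{Step 1.} We show that
\begin{equation}\label{step1}
\|M_R\|_p\le C\|\nabla W_R\|_p+CL^{n/p}.
\end{equation}
Let $B=B_{KR}(x)$ with $K$ large, and let $w:=u-U_L$. Caccioppoli's inequality gives
\[
M_{KR}(x)\le C+\frac C{KR}\Big(\fint_{2B}1_G|w-c|^2\Big)^{1/2},
\]
where $c$ is arbitrary if $2B\subset\Omega_L$, and $c=0$ otherwise. In the second case $W_R$ vanishes on a fixed fraction of $3B$. By \eqref{ext}, the quadratic mean of $1_G(w-W_R)$ over $2B$ is at most $CR(1+M_{3KR}(x))$. In either case, Poincar\'e's inequality for $W_R$ yields
\[
M_{KR}(x)\le C+\frac CKM_{3KR}(x)+C\Big(\fint_{3B}|\nabla W_R|^2\Big)^{1/2}.
\]
The left-hand side vanishes for $|x|>CL$. We take $L^p$ norms and fix $K$ so large that the second term can be absorbed. Since $M_R\le K^{n/2}M_{KR}$, this proves \eqref{step1}.

\textbf{Step 2.} We show that
\begin{equation}\label{step2}
\|\nabla W_R\|_p\le C\|\Xi M_{2R}\|_p.
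\end{equation}
For $g\in C_c^\infty(\bR^n;\bR^n)$, let $\psi\in H^1_0(\Omega_L)$ solve $\Delta\psi=\dv(\eta_R*g)$. Since $U_L$ is harmonic and $\dv J=0$ in $\Omega_L$,
\[
\bar a\int\nabla W_R\cdot g=\bar a\int_{\Omega_L}\nabla W\cdot\nabla\psi=\int_{\Omega_L}\cD\cdot\nabla\psi.
\]
Let $p'=p/(p-1)$. The $W^{1,p'}$ estimate for the Laplacian in $\Omega$ is scale invariant, so $\|\nabla\psi\|_{p'}\le C\|g\|_{p'}$. The local Schauder estimate up to the boundary gives
\[
(\nabla\psi)^*(x)\le C\Big(\fint_{B_{5R}(x)}\big(1_{\Omega_L}|\nabla\psi|^{p'}+|g|^{p'}\big)\Big)^{1/p'}.
\]
Thus $\|(\nabla\psi)^*\|_{p'}\le C\|g\|_{p'}$, and \eqref{step2} follows from Lemma \ref{flux} by duality.

\textbf{Step 3.} Fix $x$, and let $M^0$ be the value of $M_{3R}(x)$ for the packing $\omega\setminus B_{2R}(x)$. Lemma \ref{stable}, used in both directions, gives
\[
M_{2R}(x)\le CM^0\quad\mbox{and}\quad M^0\le CM_{3R}(x).
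\]
Now $M^0$ is a function of $\omega\setminus B_{2R}(x)$, and $\Xi^p\le C\Xi^2$. Hence, by \eqref{small},
\[
\bE_L[\Xi(x)^pM_{2R}(x)^p]\le C\delta\,\bE_L[(M^0)^p]\le C\delta\,\bE_L[M_{3R}(x)^p].
\]
Integrating in $x$ and using \eqref{step1} and \eqref{step2}, we arrive at
\[
\bE_L\|M_R\|_p^p\le C\delta\,\bE_L\|M_R\|_p^p+CL^n.
\]
We choose $\delta$ with $C\delta\le1/2$, and then $r$ and $R$ as in \eqref{small}.
\end{proof}

To pass from $M_r$ to $\nabla u$, we must count close pairs. For fixed $O_1,O_2$, the difference of the centers of $x+\pi(\gamma,\varepsilon)$ is the point with normal coordinates $(\theta,\varepsilon)$ outside the convex body $O_1D-O_2D$. This body is smooth and positively curved. So the Jacobian of the map from $(x,\theta,\varepsilon)$ to the two centers is continuous and positive up to $\varepsilon=0$. Set
\[
\varepsilon_L=\varepsilon_L(\gamma):=T_L^{-m(\gamma)},\qquad d\nu_L:=L^n\varepsilon_L(\gamma)\,d\gamma,
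\]
and describe a close pair by $(y,\gamma,s)$ through
\begin{equation}\label{coordinates}
\pi=Ly+\pi(\gamma,s\varepsilon_L).
\end{equation}
By \eqref{TL}, $\nu_L$ is a probability measure, and $dx\,d\gamma\,d\varepsilon=dy\,d\nu_L\,ds$. The Mecke formula for the Poisson process (the GNZ equation in \cite{Der}) now reads
\begin{equation}\label{pairs}
\bE_L\sum_{\pi\subset\omega\ {\rm close}}F(\pi,\omega\setminus\pi)
=\iiint j(\gamma,s\varepsilon_L)\,\bE_L\big[1_{\{\omega\cup\pi\ {\rm admissible}\}}F(\pi,\omega)\big]\,ds\,d\nu_L\,dy.
\end{equation}
The integral is over $y\in\Omega$, $\gamma\in\Gamma$, and $0<s\le r_0^2/\varepsilon_L$. The function $j$ is the Jacobian times $z^2|\bS^{n-1}|/2$, and it is invariant under rotations.

For the pair \eqref{coordinates}, define $S=S(\omega,y,\gamma,s)$ by
\begin{equation}\label{S}
\sup_{Ly+\cN_{r_0}}|J_{\omega\cup\pi}|=S\,(s\varepsilon_L)^{-1/m(\gamma)}=S\,s^{-1/m(\gamma)}T_L
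\end{equation}
if $\omega\cup\pi$ is admissible, and by $S=0$ otherwise. By \eqref{in} and Lemma \ref{stable},
\begin{equation}\label{SM}
S\le CM_{12}(Ly),
\end{equation}
where $M_{12}$ is computed for $\omega$.

\begin{proof}[Proof of Theorem \ref{upper}]
Let $\bar m:=\max_\Gamma m(\gamma)$. We may assume that $t$ is large. By \eqref{out}, if $|\nabla u|>tT_L$ at a point outside the narrow regions, then $M_2\ge tT_L/C$ on a unit ball. By Proposition \ref{moments}, the probability of this is at most
\begin{equation}\label{off}
C_pL^n(tT_L)^{-p}\quad\mbox{for every }p\ge2.
\end{equation}
Since $L^n\le T_L^{\bar m}$, this is at most $Ct^{-m}$ when $p=\bar m$.

By \eqref{pairs}--\eqref{SM} and Proposition \ref{moments}, the expected number of narrow regions in which $|\nabla u|$ exceeds $tT_L$ is at most
\[
C\int_\Omega\int_\Gamma\bE_L\big(CM_{12}(Ly)/t\big)^{m(\gamma)}\,d\nu_L\,dy\le Ct^{-m}.
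\]
This proves \eqref{tail}.

For \eqref{Lp} we may take $p\ge2$. The contribution from outside the narrow regions is bounded, by \eqref{out} and Proposition \ref{moments}. By \eqref{in}, \eqref{pairs}, and Lemma \ref{stable}, the narrow regions contribute at most
\[
CL^{-n}\,\bE_L\int M_{12}^p\,dx\cdot\int_0^{r_0^2}\!\!\int_0^{r_0}(\varepsilon+r^2)^{1-p/m}r^{n-2}\,dr\,d\varepsilon.
\]
The last integral is finite for $p<m(n+3)/2=p_*$.
\end{proof}

\section{Optimality}

This section is devoted to Theorem \ref{optimal}. We first express the quantity $S$ in \eqref{S} through the inclusions near the pair, up to a small error. We then study its dependence on $s$, and show that it does not degenerate.

\begin{lemma}\label{twoscale}
For every $\delta>0$,
\begin{equation}\label{strong}
\limsup_{L\to\infty}\bE_L\fint_{\Omega_L}\big|J(x)-q^\delta_{\nabla u_0(x/L)}(x)\big|^2\,dx\le C\delta^2.
\end{equation}
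Under $\mu$, each variable $\|q_\xi\|_{L^2(B_R)}$ has all moments. For every bounded Borel set $Z$, almost surely
\begin{equation}\label{qstable}
\|q_\xi(\cdot,\omega\setminus Z)-q_\xi(\cdot,\omega)\|_{L^2(\bR^n)}\le C\|q_\xi(\cdot,\omega)\|_{L^2(Z+B_{10})},
\end{equation}
where $C$ depends only on $D$.
\end{lemma}

\begin{proof}
With all integrals taken over $\Omega_L$,
\[
\int|J|^2=\int J\cdot\nabla U_L=\bar a\int|\nabla U_L|^2-\int\cD\cdot\nabla U_L.
\]
By Lemma \ref{flux} and \eqref{small}, the last term is $o(L^n)$ in $L^1(\bP_L)$.

Take $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$, and let $v:=U_L+\chi(x/L)\sum_i\phi^\delta_{e_i}\partial_iU_L$. It has the same boundary values as $u$, so
\[
\int|1_G\nabla v-J|^2=\int1_G|\nabla v|^2-\int|J|^2.
\]
The field $1_G\nabla v$ differs from $q^\delta_{\nabla u_0(x/L)}(x)$ by at most $C_\delta1_{\{\chi(x/L)<1\}}+O(1/L)$. We apply \eqref{LLN}, use the identity $\langle|q^\delta_\xi|^2\rangle=\bar a|\xi|^2+\langle|q_\xi^\delta-q_\xi|^2\rangle$, and let $\{\chi=1\}$ exhaust $\Omega$. This gives \eqref{strong}.

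Now take $\Omega=B_1$ and $\varphi=\xi\cdot x$ on $\partial\Omega$, and choose $x$ uniformly in $B_{L/2}$. By \eqref{strong} and (G2), on any fixed ball the pair $(J_\omega,J_{\omega\setminus(x+Z)})(x+\cdot)$ is within $O(\delta)+o(1)$, in mean square, of the corresponding pair formed with $q^\delta_\xi$. The latter is a local function of $\omega-x$. By \eqref{LLN}, and (G2) for $\mu$, the first pair therefore converges in law in $L^2_{\rm loc}\times L^2_{\rm loc}$ to $(q_\xi(\cdot,\omega),q_\xi(\cdot,\omega\setminus Z))$. The remaining assertions follow from Proposition \ref{moments} and Lemma \ref{stable} by lower semicontinuity.
\end{proof}

Next we describe the effect of adding inclusions. Let $\omega\subset\omega'$ be packings, and suppose that the added inclusions lie in $B_{R_0}$. Let $\cO\supset B_{R_0+1}$ be a bounded open set or $\bR^n$. Denote by $\cH_\cO$ the completion, in the norm $\|\nabla\zeta\|_{L^2(G')}$, of the functions in $H^1(G')$ which vanish outside a compact subset of $\cO$. For $f=1_G\nabla v$, define
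\[
\Pi_\cO f:=1_{G'}\nabla(v+\psi_\cO),
\]
where $\psi_\cO\in\cH_\cO$ is such that $v+\psi_\cO$ is a solution for $\omega'$ in $\cO$. We write $\Pi_R$ when $\cO=B_R$, and $\Pi_\infty$ when $\cO=\bR^n$.

The operator $\Pi_R$ is linear, and it does not increase the $L^2(B_R)$ norm. We use $\Pi_\infty$ only when $v$ is a solution for $\omega$ in $\bR^n$. By \eqref{hardy}, every function of finite energy belongs to $\cH_{\bR^n}$ up to a constant. So $\Pi_\infty f$ is the only field of a solution for $\omega'$ in $\bR^n$ which differs from $f$ by an element of $L^2(\bR^n)$.

\begin{lemma}\label{local}
Let $v$ be a solution for $\omega$ in $\cO$. Then $\Pi_\cO f$ is well defined, and $\|\nabla\psi_\cO\|_{L^2(G')}\le C\|f\|_{L^2(B_{R_0+1})}$. If $B_R\subset\cO$ and $R\ge(R_0+1)^2$, then
\[
\|\Pi_\cO f-\Pi_Rf\|_{L^2(B_R)}\le\frac C{\log R}\|f\|_{L^2(B_{R_0+1})}.
\]
Here $C$ depends only on $D$ and $R_0$.
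\end{lemma}

\begin{proof}
Take $\chi_0\in C_c^\infty(B_{R_0+1})$ equal to $1$ on $B_{R_0}$. By the equation for $v$, the condition on $\psi=\psi_\cO$ is
\[
\int_{G'}\nabla\psi\cdot\nabla\zeta=-\int_{G'}\nabla v\cdot\nabla(\chi_0\zeta)\quad\mbox{for all }\zeta\in\cH_\cO.
\]
By \eqref{hardy}, the right-hand side is a functional of norm at most $C\|f\|_{L^2(B_{R_0+1})}$. This proves the first assertion. It also shows that $\psi_{B_R}$ is the orthogonal projection of $\psi$ onto $\cH_{B_R}$.

Take $\chi\in C_c^\infty(B_R)$ with $\chi=1$ on $B_{\sqrt R}$ and $|\nabla\chi|\le C/(|x|\log R)$. Testing with $(1-\chi)^2\psi$ and using \eqref{hardy}, we get
\[
\int_{G'}|\nabla(\psi-\chi\psi)|^2=\int_{G'}\psi^2|\nabla\chi|^2\le\frac C{(\log R)^2}\int_{G'}|\nabla\psi|^2.
\]
Since $\chi\psi\in\cH_{B_R}$, the lemma follows.
\end{proof}

We now look at the leading singular mode in a narrow region. Let $v$ be a solution in $\cN_{2R}(\gamma,\varepsilon)$. Testing with functions of $x'$ and using \eqref{average}, we obtain the reduced equation of \cite{DLY,DLY2}:
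\begin{equation}\label{reduced}
\dv\big((\varepsilon+Q)\nabla\bar v\big)=\dv F,\qquad|F|\le C\rho^3\int_0^1|\nabla v|\,dt.
\end{equation}
Let $Y$ be an eigenfunction of \eqref{eigen} with $\int QY^2=1$ and eigenvalue $\beta(\beta+n-1)$, where $\alpha\le\beta\le\alpha+1/2$. Put
\[
c_Y(r):=r^{-\beta}\int_{\bS^{n-2}}\bar v(r\sigma)YQ\,d\sigma.
\]
The function $\Psi:=|x'|^\beta Y$ satisfies $\dv(Q\nabla\Psi)=0$. With $F_1:=F-\varepsilon\nabla\bar v$, Green's formula gives
\begin{equation}\label{green}
r^{n+2\beta}c_Y'(r)=\int_{|x'|=r}\Psi\,F_1\cdot\sigma-\int_{|x'|<r}F_1\cdot\nabla\Psi.
\end{equation}
By \eqref{neckbound}, there is no contribution from the origin. If $v$ is normalized as in Proposition \ref{neck}, it follows that
\begin{equation}\label{mode}
|c_Y'(r)|\le C(\varepsilon r^{-3}+1)r^{\alpha-\beta}\quad\mbox{for }\sqrt\varepsilon<r<R.
\end{equation}

Suppose that $\varepsilon=0$ and that $Y$ is a first eigenfunction, meaning $\beta=\alpha$. Then the limit
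\[
A_Y(\nabla v):=\lim_{r\to0}c_Y(r)
\]
exists and is bounded by $C_R\|\nabla v\|_{L^2(\cN_{2R})}$. \emph{This linear functional is not identically zero when $R$ is small.} Indeed, the solution with lateral values $(2R)^\alpha Y$ has $c_Y(2R)=1$, and its energy is at most that of $\Psi$, which is $O(R^{2\alpha+n-1})$. We use \eqref{mode} on $(0,R)$, and \eqref{green} with the Cauchy--Schwarz inequality on $(R,2R)$. This gives $|A_Y(\nabla v)-1|\le CR$.

\begin{lemma}\label{limit}
Let $\gamma_k\to\gamma$ and $0<\varepsilon_k\to0$. There are a subsequence and a first eigenfunction $Y$ for $Q_\gamma$ with the following property. Let $s>0$, and let $v_k$ be solutions in $\cN_{2r_0}(\gamma_k,s\varepsilon_k)$ with bounded energies. Suppose that $\nabla v_k$ converges locally uniformly in $\cN_{2r_0}(\gamma,0)$ to the gradient of a solution $v$. Then
\[
\lim_{k\to\infty}(s\varepsilon_k)^{1/m(\gamma_k)}\sup_{\cN_{r_0}}|\nabla v_k|
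\]
exists. It is determined by $v$, independently of $s$, and it is positive if $A_Y(\nabla v)\ne0$.
\end{lemma}

\begin{proof}
Write $\alpha_k=\alpha(\gamma_k)$, $\alpha=\alpha(\gamma)$, and $Q=Q_\gamma$, and let $l$ be the multiplicity of $\lambda(\gamma)$. Let $Y^k_1,\dots,Y^k_l$ be the first $l$ orthonormal nonconstant eigenfunctions for $\gamma_k$. Their exponents satisfy $\beta_i^k\to\alpha$ and $\beta^k_1=\alpha_k$. We choose the subsequence so that
\[
Y_i^k\to Y_i,\qquad\varepsilon_k^{(\beta_i^k-\alpha_k)/2}\to\vartheta_i\in[0,1],
\]
and we take $Y:=Y_1$. The $Y_i$ form a basis of the first eigenspace, and $\vartheta_1=1$. The numbers $\vartheta_i$ do not change if $\varepsilon_k$ is replaced by $s\varepsilon_k$. So it suffices to take $s=1$ and to determine the limit from the numbers $\vartheta_iA_{Y_i}(\nabla v)$.

By \eqref{neckbound}, the oscillation of $\nabla v_k$ on a vertical segment is $O(\rho^{\alpha_k-1/2})$. With the boundary condition and \eqref{average}, this gives
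\begin{equation}\label{flat}
|\nabla v_k-(\nabla\bar v_k,0)|\le C\rho^{\alpha_k-1/2}\quad\mbox{in }\cN_{r_0}.
\end{equation}
Let $V_k(y):=\varepsilon_k^{-\alpha_k/2}(\bar v_k(\sqrt{\varepsilon_k}\,y)-\bar v_k(0))$. By \eqref{neckbound} and \eqref{reduced}, this sequence is precompact in $C^1_{\rm loc}(\bR^{n-1})$, and any limit $V$ satisfies
\begin{equation}\label{inner}
\dv((1+Q)\nabla V)=0,\qquad V(0)=0,\qquad|\nabla V|\le C(1+|y|)^{\alpha-1}.
\end{equation}
Along a sequence with $V_k\to V$, the quantity in the lemma tends to $\sup|\nabla V|$, by \eqref{neckbound} and \eqref{flat}.

Integrate \eqref{mode} for $Y_i^k$ from $\tau\sqrt{\varepsilon_k}$ to $r$, where $\tau\ge1$, and multiply by $(\tau\sqrt{\varepsilon_k})^{\beta_i^k-\alpha_k}\le1$. The error is $O(\tau^{-2}+r^{1/2})$. Letting $k\to\infty$ and then $r\to0$, we get
\begin{equation}\label{match}
\tau^{-\alpha}\int_{\bS^{n-2}}V(\tau\sigma)Y_iQ\,d\sigma=\vartheta_iA_{Y_i}(\nabla v)+O(\tau^{-2}).
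\end{equation}
In particular, $V\not\equiv0$ if $A_Y(\nabla v)\ne0$.

It remains to see that \eqref{inner} and \eqref{match} determine $V$. Let $W$ be the difference of two such functions. Any limit of $\tau^{-\alpha}W(\tau\,\cdot)$ as $\tau\to\infty$ solves $\dv(Q\nabla\,\cdot)=0$ away from the origin, and it is bounded by $C|y|^\alpha$. By separation of variables, it is a combination of the functions $|y|^\alpha Y_i$. By \eqref{match}, it is zero. Thus $W=o(|y|^\alpha)$, and Caccioppoli's inequality gives
\[
I(\tau):=\int_{|y|<\tau}(1+Q)|\nabla W|^2=o(\tau^{2\alpha+n-1}).
\]
The proof of \eqref{monotone} applies to this function $I$ for $1\le r\le r'<\infty$, with $w=0$ and $\kappa=r^{-2}$. Letting $r'\to\infty$, we find $W=0$.
\end{proof}

For $16\le R\le\infty$, let $\Pi_R$ add the pair $\pi(\gamma,\varepsilon)$, which lies in $B_3$. Define
\[
S_R(\omega,\gamma,\varepsilon;f):=\varepsilon^{1/m(\gamma)}\sup_{\cN_{r_0}}|\Pi_Rf|
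\]
if $\omega\cup\pi(\gamma,\varepsilon)$ is a packing, and $S_R:=0$ otherwise. This is a seminorm in $f$. Proposition \ref{neck} and Lemma \ref{local} give, for finite $R$,
\begin{equation}\label{Sbounds}
\begin{gathered}
S_R(f)\le C\|f\|_{L^2(B_R)},\qquad S_\infty(q_\xi)\le C\|q_\xi\|_{L^2(B_4)},\\
|S_\infty(q_\xi)-S_R(q_\xi)|\le\frac C{\log R}\|q_\xi\|_{L^2(B_4)}.
\end{gathered}
\end{equation}

Let $\gamma_k\to\gamma$ and $\varepsilon_k\to0$. Almost surely, the touching pair $\pi(\gamma,0)$ either overlaps an inclusion of $\omega$ or has positive distance from all of them. In the first case $S_R=0$ for large $k$.

In the second case, the fields $\Pi_Rf$ for $\pi(\gamma_k,s\varepsilon_k)$ converge to the field $\Pi_Rf$ for $\pi(\gamma,0)$, locally uniformly in $G'\cap B_R$. Indeed, the corrections $\psi$ are bounded in energy. Any weak limit satisfies the limiting equation for test functions which vanish near the origin, since these extend across the boundaries of the two inclusions. Such test functions are dense by \eqref{hardyneck}, so the limit is identified. The convergence is locally uniform because the fields are harmonic.

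Lemma \ref{limit} therefore applies. Arguing by contradiction and using dominated convergence, we conclude that for fixed $s$, $\delta$, and finite $R$,
\begin{equation}\label{scaling}
S_R(\omega,\gamma,s\varepsilon;q^\delta_\xi)-S_R(\omega,\gamma,\varepsilon;q^\delta_\xi)\to0\quad\mbox{as }\varepsilon\to0
\end{equation}
in mean, uniformly in $\gamma\in\Gamma$ and in bounded $\xi$. The two terms are bounded local functions of $\omega$, and the mean is taken with respect to the Poisson law on a large ball, restricted to packings. By (G1), the same holds for all translates under $\bP_L$, uniformly in $L$.

\begin{proposition}\label{nondeg}
We have
\[
\liminf_{\varepsilon\to0}\ \inf_{\gamma\in\Gamma}\ \sum_{i=1}^n\big\langle S_\infty(\omega,\gamma,\varepsilon;q_{e_i})^m\big\rangle>0.
\]
\end{proposition}

For the proof we need to excite a given mode by a uniform field in free space. We indicate the added inclusions by a superscript on $\Pi$.

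\begin{lemma}\label{three}
Let $\pi=\pi(\gamma,0)$, let $Y$ be a first eigenfunction, and write $A=A_Y$. Start from the empty packing. Then either $A(\Pi^\pi_\infty e_1)\ne0$, or $A(\Pi_\infty^{\pi\cup P}e_1)\ne0$ for a set of inclusions $P$ of positive measure, each disjoint from $\pi$.
\end{lemma}

\begin{proof}
Let $G_0:=G(\pi)$, and let $\cH$ be the space $\cH_{\bR^n}$ for $G_0$. For $F\in C_c^\infty(G_0)$, let $\psi_F\in\cH$ satisfy $\int\nabla\psi_F\cdot\nabla\zeta=\int F\zeta$ for all $\zeta\in\cH$. The map $F\mapsto A(\nabla\psi_F)$ is a distribution $\Phi$ on $G_0$. It is harmonic, because $\psi_{-\Delta\zeta}=\zeta$ vanishes near the origin when $\zeta\in C_c^\infty(G_0)$. By \eqref{hardy}, $\Phi/|x|$ is square integrable near infinity, so $\Phi$ tends to zero there.

We claim that $\Phi\not\equiv0$. Take a solution in some $\cN_{2R}$ on which $A$ does not vanish, and cut it off outside $\cN_R$ to get $v_1\in\cH$. An element of $\cH$ which is orthogonal to all $\psi_F$ with $F\in C_c^\infty(G_0\setminus\overline{\cN_{R/2}})$ is supported in $\overline{\cN_{R/2}}$. It is then orthogonal to $v_1$. So $v_1$ is a limit of such functions $\psi_F$, and the claim follows.

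Since $G_0$ is connected, $\Phi$ does not vanish identically near infinity. Hence $\Phi=\Phi_k+O(|x|^{-k-1})$, where $\Phi_k\not\equiv0$ is harmonic and homogeneous of some degree $-k<0$.

Let $\nabla v=\Pi^\pi_\infty e_1$ in $G_0$, and suppose that $A(\nabla v)=0$. For $P=(a,O)$ with $|a|$ large, let $v_P=v+\psi$ be the potential of $\Pi_\infty^{\pi\cup P}e_1$, extended harmonically into $P$. Then $\psi\in\cH$, and $\int_{G_0}\nabla\psi\cdot\nabla\zeta=\int_P\nabla v_P\cdot\nabla\zeta$ for all $\zeta\in\cH$. Mollifying the right-hand side, we see that
\[
A(\nabla v_P)=\int_P\nabla v_P\cdot\nabla\Phi.
\]

Fix $O$ and let $|a|\to\infty$. Then $\nabla v(a+\cdot)\to e_1$ locally uniformly. By Lemma \ref{local}, $\nabla v_P(a+\cdot)\to\nabla v_O$ in $L^2_{\rm loc}$, where $v_O=x_1+\psi_O$ is the solution for the single inclusion $O\overline D$, extended in the same way. Therefore
\[
A(\nabla v_P)=\mathbf p\cdot\nabla\Phi_k(a)+o(|a|^{-k-1}),\qquad\mathbf p:=\int_{OD}\nabla v_O.
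\]
Green's formula gives $\mathbf p\cdot e_1=|D|+\int_{\bR^n\setminus OD}|\nabla\psi_O|^2>0$. As $\Phi_k$ tends to zero at infinity, $\mathbf p\cdot\nabla\Phi_k\not\equiv0$. So for every $O$, we have $A(\nabla v_P)\neq0$ for all distant $a$ in an open cone.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nondeg}]
Suppose that the proposition is false. By Lemma \ref{limit} and Fatou's lemma, there are $\pi=\pi(\gamma,0)$ and $A=A_Y$ such that $A(\Pi^\pi_\infty q_\xi)=0$ for all $\xi$ and for almost every $\omega$ whose inclusions are disjoint from $\pi$.

By the Gibbs property, an almost sure statement remains true for $\omega\cup P$, for almost every $(\omega,P)$ such that $\omega\cup P$ is a packing. In particular, \eqref{qstable} shows that $q_\xi(\cdot,\omega\cup P)-q_\xi(\cdot,\omega)\in L^2(\bR^n)$. Hence
\[
\Pi^\pi_\infty q_\xi(\cdot,\omega\cup P)=\Pi_\infty^{\pi\cup P}q_\xi(\cdot,\omega).
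\]
By Lemma \ref{three} and Fubini's theorem, there is a cluster $\mathcal C=\pi$ or $\mathcal C=\pi\cup P$, contained in some $B_{R_0}$, with the following two properties.
\begin{itemize}
\item[(i)] In free space, $A(\Pi^{\mathcal C}_\infty\xi)=\mathbf d\cdot\xi$ for a vector $\mathbf d\ne0$.
\item[(ii)] $A(\Pi_\infty^{\mathcal C}q_\xi)=0$ almost surely on the event $B_{R_0}\subset G$.
\end{itemize}
Choose coordinates in which $\mathbf d$ is parallel to $e_1$, and write $q=q_{e_1}$.

If $B_r\subset G$, then $q$ is harmonic in $B_r$. Let $(R_0+1)^2\le R\le r/2$. In (ii) we replace $\Pi_\infty$ by $\Pi_R$, then $q$ by the constant $q(0)$, and then $\Pi_R$ by the free-space operator $\Pi_\infty$. By Lemma \ref{local} and (i),
\[
|q(0)\cdot e_1|\le C\Big(\frac1{\log R}+\frac{R^{1+n/2}}r\Big)\Big(\fint_{B_r}|q|^2\Big)^{1/2}.
\]
So for every $\delta>0$ there is $r\ge10$ such that, almost surely,
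\begin{equation}\label{hole}
|q(x)\cdot e_1|\le\delta\Big(\fint_{B_r(x)}|q|^2\Big)^{1/2}\quad\mbox{for a.e. $x$ with }B_r(x)\subset G.
\end{equation}

We contradict this by emptying a thin slab, which the current has to cross. For $\ell\ge r$, let
\[
Z:=\{|x_1|<3r,\ |x|<3\ell\},\quad q':=q(\cdot,\omega\setminus Z),\quad g(x):=r^{-1}\ell^{1-n}\eta(x/\ell)1_{\{|x_1|<r\}}.
\]
The constants below do not depend on $\delta$, $r$, or $\ell$. We have $1/C\le\int g\le C$, and \eqref{qstable} gives
\[
\big\langle\|q'-q\|^2_{L^2(\bR^n)}+\|q'\|_{L^2(Z)}^2\big\rangle\le Cr\ell^{n-1}.
\]
By (G2), the inequality \eqref{hole} holds for $q'$ almost everywhere on the support of $g$. Thus $\langle|\int g\,q'\cdot e_1|\rangle\le C\delta$. Next, test $\dv(q'-q)=0$ with $\ell^{1-n}\eta(x/\ell)\max\{-1,\min\{x_1/r,1\}\}$. This gives
\[
\Big\langle\Big|\int g\,(q'-q)\cdot e_1\Big|\Big\rangle\le C\ell^{-n/2}\big\langle\|q'-q\|_{L^2(\bR^n)}\big\rangle\le C(r/\ell)^{1/2}.
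\]
Finally, $\langle\int g\,q\cdot e_1\rangle=\bar a\int g$. Together these give $\bar a\le C\delta+C(r/\ell)^{1/2}$. Letting $\ell\to\infty$ and then $\delta\to0$, we contradict $\bar a>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}]
For large $L$, rotation invariance allows us to define $\Lambda_L$ by
\begin{equation}\label{Lambda}
\int_\Gamma j(\gamma,0)\big\langle S_\infty(\omega,\gamma,\varepsilon_L;q_\xi)^m\big\rangle\,d\nu_L=\Lambda_L|\xi|^m.
\end{equation}
By \eqref{Sbounds}, Lemma \ref{twoscale}, and Proposition \ref{nondeg}, we have $1/C\le\Lambda_L\le C$. We set $b_L:=\Lambda_L^{1/m}T_L$ for large $L$, and $b_L:=T_L$ otherwise. We will prove that
\begin{equation}\label{goal}
\bP_L\big(|\nabla u|\le T_LH(\cdot/L)\mbox{ in }\Omega_L\cap G\big)-\exp\Big(-\Lambda_L\int_\Omega\frac{|\nabla u_0|^m}{H^m}\Big)\to0.
\end{equation}
This implies \eqref{law}: pass to subsequences along which $\Lambda_L$ converges, and use monotonicity in $H$.

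\textbf{Step 1.} We discard the wider gaps. Call a close pair \emph{critical} if $|\nabla u|>T_LH(\cdot/L)$ somewhere in its region $\cN_{r_0}$. By \eqref{off} with $p$ large, the probability in \eqref{goal} differs by $o(1)$ from the probability that there is no critical pair.

Let $K\ge1$. By \eqref{pairs}--\eqref{SM}, the expected number of critical pairs with $s\ge K$ is at most
\[
C\int_\Omega\int_K^\infty\bP_L\big(CM_{12}(Ly)\ge s^{1/\bar m}\big)\,ds\,dy\le C/K.
\]
Here we used Proposition \ref{moments} with $p=2\bar m$.

\textbf{Step 2.} We replace criticality by a local condition. Fix $R$ and $\delta$, and set
\[
\hat S(\omega,y,\gamma):=S_R\big(\omega-Ly,\gamma,\varepsilon_L;q^\delta_{\nabla u_0(y)}\big).
\]
This is a bounded local function of $\omega-Ly$, and it does not depend on $s$. We pass from $S$ to $\hat S$ by three replacements. Lemma \ref{local} lets us replace the solution operator in $\Omega_L$ by $\Pi_R$. Then \eqref{strong} and \eqref{Sbounds} let us replace $J$ by $q^\delta_{\nabla u_0(y)}$. Finally, \eqref{scaling} lets us replace $s\varepsilon_L$ by $\varepsilon_L$. By \eqref{SM}, the points $y$ within distance $R/L$ of $\partial\Omega$ contribute $o(1)$. We obtain
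\begin{equation}\label{error}
\limsup_{L\to\infty}\int_\Omega\int_\Gamma\int_0^K\bE_L|S-\hat S|\,ds\,d\nu_L\,dy\le CK\Delta,\qquad\Delta:=\frac1{\log R}+C_R\delta.
\end{equation}

Call a close pair $\pi\subset\omega$ \emph{marked} if $s<K$ and $\hat S(\omega\setminus\pi,y,\gamma)>H(y)s^{1/m}$. Suppose that a pair with $s<K$ is critical but not marked, or marked but not critical. Then, by \eqref{S},
\[
|\hat S-H(y)s^{1/m}|\le|S-\hat S|+C_K|m(\gamma)-m|+o(1).
\]
For any $\kappa>0$, the set of $s<K$ where the left-hand side is at most $\kappa$ has measure at most $C_K\kappa$. Also, $\int|m(\gamma)-m|\,d\nu_L\to0$, because the density of $\nu_L$ is proportional to $T_L^{-m(\gamma)}$. We take $\kappa=\sqrt\Delta$. By \eqref{pairs} and \eqref{error}, the expected number of such pairs is at most $C_K\sqrt\Delta+o(1)$.

\textbf{Step 3.} We show that the number $X$ of marked pairs is asymptotically Poisson, by the method of Chen \cite{Chen}. Let $g$ be a bounded function on the integers. By \eqref{pairs},
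\[
\bE_L[Xg(X)]=\iiint j\,\bE_L\big[1_{\{\omega\cup\pi\ {\rm admissible}\}}1_{\{s<\min\{K,(\hat S/H)^m\}\}}\,g(X(\omega\cup\pi))\big]\,ds\,d\nu_L\,dy.
\]
Suppose that the second indicator is $1$. Then $\hat S>0$, so the pair $Ly+\pi(\gamma,\varepsilon_L)$ overlaps no inclusion of $\omega$. It follows that $\omega\cup\pi$ is admissible and $X(\omega\cup\pi)=X(\omega)+1$, unless one of the following occurs:
\begin{itemize}
\item[(a)] $Ly$ is within distance $10$ of $\partial\Omega_L$;
\item[(b)] $Ly+\pi(\gamma,\varepsilon_L)$ is within distance $3KT_L^{-m}$ of an inclusion of $\omega$, without overlapping it;
\item[(c)] $Ly$ is within a fixed distance, given by the range of $\hat S$, of a close pair of $\omega$ with $s<K$.
\end{itemize}
For fixed $\omega$ and $\gamma$, the sets of $y$ in (a) and (b) have measure $O(1/L)$ and $O(T_L^{-m})$. By \eqref{pairs}, the expected number of pairs with $s<K$ is at most $CK$, so the set in (c) has expected measure $O(L^{-n})$.

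We discard these sets, integrate in $s$, and apply \eqref{LLN}. The result is
\[
\bE_L[Xg(X)]=\lambda_L\,\bE_L[g(X+1)]+o(1),
\]
where
\[
\lambda_L:=\int_\Omega\int_\Gamma j(\gamma,0)\big\langle\min\{K,(\hat S/H)^m\}\big\rangle\,d\nu_L\,dy.
\]
Both $\lambda_L$ and $\bE_LX$ are bounded. Along a subsequence, $\lambda_L\to\lambda_\infty$, and the law of $X$ converges to a probability distribution $(p_k)$. The identity gives $kp_k=\lambda_\infty p_{k-1}$, so $p_0=e^{-\lambda_\infty}$. Hence $\bP_L(X=0)-e^{-\lambda_L}\to0$.

\textbf{Step 4.} We remove the parameters. By \eqref{Sbounds}, \eqref{Lambda}, and the moment bound in Lemma \ref{twoscale},
\[
\Big|\lambda_L-\Lambda_L\int_\Omega\frac{|\nabla u_0|^m}{H^m}\Big|\le\frac CK+C_K\Delta.
\]
By Steps 1--3, the upper limit of the absolute value of the difference in \eqref{goal} is at most $C/K+C_K(\Delta+\sqrt\Delta)$. We let $\delta\to0$, then $R\to\infty$, and then $K\to\infty$. This proves \eqref{goal}, and hence \eqref{law}.

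\textbf{Step 5.} Let $\varphi$ be nonconstant, $p>p_*$, and $\kappa>0$. For suitable constants $c$ and $K$, the following statements hold with probability arbitrarily close to $1$ when $L$ is large.

By \eqref{goal} and Step 1, there is a close pair with $s<K$ in whose narrow region $|\nabla u(x)|\ge cT_L$ at some point $x$. By \eqref{pairs}, Lemma \ref{stable}, and Proposition \ref{moments}, every pair with $s<K$ satisfies
\[
s\ge c,\qquad m(\gamma)\le m+\kappa,\qquad M_1(Ly)\le1/c.
\]
Let $\varepsilon=s\varepsilon_L$ be the gap of the first pair. By \eqref{neckbound}, the $C^{1/2}$ seminorm of $\nabla u$ near $x$ is at most $CT_L\varepsilon^{-1/4}$. So $|\nabla u|\ge cT_L/2$ on $G\cap B_{\sqrt\varepsilon/C}(x)$, a set of volume at least $\varepsilon^{(n+1)/2}/C$. Since $L^n=T_L^{m+o(1)}$,
\[
L^{-n}\int_{\Omega_L\cap G}|\nabla u|^p\ge\frac1C\,T_L^{\,p-m-(m+\kappa)(n+1)/2+o(1)}.
\]
As $p>m(n+3)/2$, the right-hand side tends to infinity when $\kappa$ is small.
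\end{proof}

\begin{proof}[Proof of Corollary \ref{shape}]
By \eqref{LLN}, $N/L^n$ converges in probability to a positive constant. So the first assertion follows from \eqref{law} and $T_L=L^{n/m+o(1)}$.

Diagonalize $Q=Q_\gamma$. The coordinate functions $\sigma_i$ on $\bS^{n-2}$ satisfy $\int Q\sigma_i=0$ and $|\nabla\sigma_i|^2=1-\sigma_i^2$. Hence
\[
(\lambda+1)\int Q\sigma_i^2\le\int Q,\qquad i=1,\dots,n-1.
\]
Summing in $i$ gives the bound $\lambda\le n-2$ of \cite{DLY2}, which is the stated bound on $\alpha_*$. Equality holds when $Q$ is isotropic. Conversely, equality forces the integrals $\int Q\sigma_i^2$ to coincide, so that $Q$ is isotropic.

If $D$ is a ball, every $Q_\gamma$ is isotropic. Otherwise $\partial D$ has a non-umbilical point. Rotate $D$ about this point by a half turn in the plane spanned by the normal and a principal direction. The two copies touch, and their form $Q_\gamma$ is the second fundamental form at that point. Thus $\lambda(\gamma)<n-2$.
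\end{proof}

\end{document}
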